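\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Hydrodynamics with nonreversible boundary dynamics]
{A short proof of the hydrodynamic limit for exclusion processes with
nonreversible boundary dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Erignoux's hydrodynamic limit for the
one-dimensional symmetric exclusion process with nonreversible boundary
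dynamics. The boundary enters only through the mean occupation time of one
site, and no estimate of spatial correlations is needed.
\end{abstract}

\maketitle

\section{Introduction}

An exclusion process that gains and loses particles at its two ends is one
of the simplest systems that carry a stationary current. If each end is
updated by an ordinary reservoir, each boundary dynamics is reversible for a
Bernoulli measure, and the entropy method yields the heat equation with the
reservoir densities as Dirichlet data (see \cite{ELS,KL}). If the boundary
rates depend on the configuration and are as fast as the bulk, there is in
general no such measure, and the usual entropy estimates are lost.

Erignoux, Landim and Xu \cite{ELX} studied the stationary state for three
classes of such boundary dynamics, and Erignoux \cite{E} obtained the
hydrodynamic limit for two of them. In the first class, the sites of a
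finite window are refreshed by reservoirs, copy each other, or take each
other's opposite value (anticopy). In the second, the first site flips at a
rate that depends weakly on the window. The proof in \cite{E} uses duality.
It estimates the density at the boundary, then the gradient of the density,
then the two-point correlations by means of planar random walks, and
finally compares the discrete and continuous heat equations. It is written
for the first class without anticopy, and refers to the tools of \cite{ELX}
for the other cases. The same scheme was applied in \cite{EGN2} to boundary
dynamics slowed down by a factor $N^{-\theta}$, $0<\theta<1$. For
$\theta\geq1$, the entropy method is again available \cite{EGN1}.

In this article we prove both theorems of \cite{E}, anticopy included, from
Dynkin's formula and the Markov property. A sine mode of the configuration,
taken to vanish at the last site $p$ of the window, solves a scalar linear
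equation driven by the occupation variable $\eta_p$ and by a small
martingale. It is therefore enough to control the time integral of
$\eta_p$, and by the Markov property it is enough to control its mean,
uniformly in the initial configuration. For the first class, this follows
from one exact identity: up to an error $O(1/N)$, the centered variable
$\eta_p$ is the generator applied to a linear function of size $O(1/N)$.
For the second class, we use a coupling.

Several of these ingredients have a history. Solving a Poisson equation to
remove a fast term is classical. Our use of it is close in spirit to the
corrected empirical measure of \cite{JL,GJ}. Duhamel's formula with a
martingale was used for exclusion processes in random environment in
\cite{Nagy,F}. The basic coupling, and the analysis of its invariant
measures through discrepancies, are taken from \cite[Chapter VIII]{L}, and a
coupling already serves in \cite{ELX} to construct the boundary density of
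the second class. Our Proposition \ref{prop:mean} is a time-averaged
counterpart of \cite[Proposition 3.1]{E}, and the accessibility argument in
Lemma \ref{lem:poisson} is that of \cite[Lemma 3.3]{ELX}. No result of these
works is assumed below.

Section \ref{sec:model} contains the models, the results and the scheme of
the proof. The occupation time of site $p$ is estimated in Section
\ref{sec:left}, and the theorems are deduced in Section \ref{sec:hydro}.
Section \ref{sec:second} is needed only for the second class.

\section{Notations and main results}
\label{sec:model}

\subsection{General notations}

Fix an integer $p\geq1$ and $\beta\in(0,1)$, and let $N\geq p+2$. Write
$\Lambda_N=\{1,\dots,N-1\}$ and $\Omega_N=\{0,1\}^{\Lambda_N}$. For
$\eta\in\Omega_N$, the configuration $\sigma^{k,k+1}\eta$ has $\eta_k$ and
$\eta_{k+1}$ exchanged, and $\sigma^k\eta$ has $\eta_k$ replaced by
$1-\eta_k$. The process $\eta(t)$ has generator
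\[
L_N=N^2(L_l+L_{b,N}+L_{r,N}),
\]
whose left, bulk and right parts are
\begin{align*}
(L_lf)(\eta)&=\sum_{j=1}^p q_j(\eta)\{f(\sigma^j\eta)-f(\eta)\},\\
(L_{b,N}f)(\eta)&=\sum_{k=1}^{N-2}\{f(\sigma^{k,k+1}\eta)-f(\eta)\},\\
(L_{r,N}f)(\eta)&=[\beta(1-\eta_{N-1})+(1-\beta)\eta_{N-1}]
\{f(\sigma^{N-1}\eta)-f(\eta)\}.
\end{align*}
In the first model, the flip rates are
\[
q_j(\eta)=r_j[\alpha_j(1-\eta_j)+(1-\alpha_j)\eta_j]
+\sum_{k\neq j}\big(c_{j,k}\ind{\eta_j\neq\eta_k}
+a_{j,k}\ind{\eta_j=\eta_k}\big),
\]
where $j,k$ range over $\{1,\dots,p\}$ and $\alpha_j\in[0,1]$. The
reservoir, copy and anticopy rates $r_j$, $c_{j,k}$, $a_{j,k}$ are
nonnegative and satisfy
\begin{equation}
\label{A1}\tag{A1}
\sum_j r_j+\sum_{j\neq k}a_{j,k}>0.
\end{equation}
Let $\cA=L_l+L_{b,p+1}$ be the generator of the isolated window, a Markov
chain on $\{0,1\}^p$. Under \eqref{A1} it has a unique invariant
probability measure $\mu$ (see Lemma \ref{lem:poisson}), and we set
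\begin{equation}
\label{eq:alpha}
\alpha=\E_\mu(\eta_p).
\end{equation}

For functions $G,\rho$ on $[0,1]$ and $\eta\in\Omega_N$, write
\[
\ip{G}{\eta}_N=\frac1N\sum_{k\in\Lambda_N}G(k/N)\eta_k,
\qquad
\ip{G}{\rho}=\int_0^1G(u)\rho(u)\,du.
\]
Fix a measurable profile $\rho_0:[0,1]\to[0,1]$ and probability measures
$\nu_N$ on $\Omega_N$ such that, for every continuous $G$,
\begin{equation}
\label{eq:init}
\lim_{N\to\infty}\E_{\nu_N}\big|\ip{G}{\eta}_N-\ip{G}{\rho_0}\big|=0.
\end{equation}
In \cite{E}, $\rho_0$ is $C^2$ and $\nu_N$ is the product measure with
marginals $\rho_0(k/N)$. Then \eqref{eq:init} holds because
$\ip{G}{\eta}_N$ has variance $O(1/N)$. We also use $\E_{\nu_N}$ and
$\E_\eta$ for expectations of the process started from $\nu_N$ and from
$\eta$.

\begin{theorem}[{\cite[Theorem 2.1]{E}}]
\label{thm1}
Assume \eqref{A1} and \eqref{eq:init}. For every $t\geq0$ and every
continuous $G:[0,1]\to\R$,
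\begin{equation}
\label{eq:limit}
\lim_{N\to\infty}\E_{\nu_N}
\big|\ip{G}{\eta(t)}_N-\ip{G}{\bar\rho(t,\cdot)}\big|=0,
\end{equation}
where $\bar\rho$ is the bounded solution of
\begin{equation}
\label{eq:heat}
\begin{cases}
\partial_t\rho=\partial_u^2\rho & \text{on }(0,\infty)\times(0,1),\\
\rho(t,0)=\alpha,\quad\rho(t,1)=\beta & \text{for }t>0,\\
\rho(0,\cdot)=\rho_0.
\end{cases}
\end{equation}
\end{theorem}

We use two standard facts about $\bar\rho$. It takes values in $[0,1]$, and
separation of variables gives, for $n\geq1$ and $S_n(u)=\sin(n\pi u)$,
\begin{equation}
\label{eq:fourier}
\ip{S_n}{\bar\rho(t,\cdot)}
=b_n+e^{-n^2\pi^2t}\big(\ip{S_n}{\rho_0}-b_n\big),
\qquad b_n=\frac{\alpha-(-1)^n\beta}{n\pi}.
\end{equation}
Here $b_n=\ip{S_n}{\rho^*}$ for the stationary profile
$\rho^*(u)=\alpha+(\beta-\alpha)u$.

\subsection{Flip rate depending weakly on the boundary configuration}

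In the second model, only the first site of the window flips:
\[
(L_lf)(\eta)=c(\eta_1,\dots,\eta_p)\{f(\sigma^1\eta)-f(\eta)\},
\qquad c:\{0,1\}^p\to\R_+.
\]
With $\xi$ ranging over $\{0,1\}^{p-1}$, let $A=\min_\xi c(0,\xi)$ and
$B=\min_\xi c(1,\xi)$. Set $\lambda(0,\xi)=c(0,\xi)-A$ and
$\lambda(1,\xi)=c(1,\xi)-B$, and assume that
\begin{equation}
\label{A2}\tag{A2}
(p-1)\sum_\xi\{\lambda(0,\xi)+\lambda(1,\xi)\}\leq A+B,
\qquad A+B>0.
\end{equation}
The second condition is left implicit in \cite{E}. Given the first, it
excludes only $c\equiv0$, for which the left end is closed and imposes no
density.

\begin{theorem}[{\cite[Theorem 2.3]{E}}]
\label{thm2}
Assume \eqref{A2}. There exists $\widetilde\alpha\in[0,1]$ such that,
whenever \eqref{eq:init} holds, the second model satisfies
\eqref{eq:limit} for every $t\geq0$ and every continuous $G$, with
$\widetilde\alpha$ in place of $\alpha$ in \eqref{eq:heat}.
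\end{theorem}

From now on, $\alpha$ stands for $\widetilde\alpha$ when we deal with the
second model.

\subsection{Scheme of the proof}

Set $\eta_N=\beta$ and $(\Delta H)_k=H_{k+1}+H_{k-1}-2H_k$. In both models,
$L_N\eta_k=N^2(\Delta\eta)_k$ for $p<k<N$. Summing by parts, we get, for
every $H:\{p,\dots,N\}\to\R$ with $H_N=0$,
\begin{equation}
\label{eq:sbp}
N^{-2}L_N\sum_{k=p+1}^{N-1}H_k\eta_k
=\sum_{k=p+1}^{N-1}(\Delta H)_k\,\eta_k
+H_{p+1}\eta_p-H_p\eta_{p+1}+H_{N-1}\beta.
\end{equation}
We use this identity twice. In Section \ref{sec:left}, $H$ is affine, and
the identity helps to show that $\eta_p$ may be replaced by $\alpha$ in
time integrals. In Section \ref{sec:hydro}, $H$ is a sine, and the identity
gives the microscopic version of \eqref{eq:fourier}.

\section{Estimation of the left density}
\label{sec:left}

For $t\geq0$, define
\[
\varepsilon_N(t)=\max_{\eta\in\Omega_N}
\Big|\E_\eta\int_0^t\{\eta_p(s)-\alpha\}\,ds\Big|.
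\]

\begin{proposition}
\label{prop:mean}
In the first model, under \eqref{A1}, $\varepsilon_N(t)\to0$ as
$N\to\infty$ for every $t\geq0$. In the second model, under \eqref{A2}, the
same holds for some constant $\alpha=\widetilde\alpha\in[0,1]$.
\end{proposition}

Before proving the proposition, we put it in the form used in Section
\ref{sec:hydro}.

\begin{corollary}
\label{cor:replace}
For every $t\geq0$,
\[
\lim_{N\to\infty}\max_{\eta\in\Omega_N}
\E_\eta\Big[\Big(\int_0^t\{\eta_p(s)-\alpha\}\,ds\Big)^2\Big]=0.
\]
\end{corollary}

\begin{proof}
Let $V(s)=\eta_p(s)-\alpha$, so that $|V|\leq1$. By the Markov property at
time $s$, the expectation equals
\[
2\int_0^t\E_\eta\Big[V(s)\,\E_{\eta(s)}\int_0^{t-s}V(s')\,ds'\Big]ds
\leq2\int_0^t\varepsilon_N(t-s)\,ds.
\]
Since $\varepsilon_N(t-s)\leq t$, the right-hand side tends to $0$ by
dominated convergence.
\end{proof}

\subsection{Proof of Proposition \ref{prop:mean} for the first model}
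\label{sec:first}

By Lemma \ref{lem:poisson} below, there is a linear function
$f(\eta)=\sum_{j=1}^pw_j\eta_j$, independent of $N$, such that
$\cA f=\eta_p-\alpha$. Apart from the transitions of $\cA$, only the
exchange between $p$ and $p+1$ affects $f$. Hence
\[
N^{-2}L_Nf=\eta_p-\alpha+w_p(\eta_{p+1}-\eta_p).
\]
To cancel the last term, let
$g(\eta)=\sum_{k=p+1}^{N-1}\frac{N-k}{N-p}\,\eta_k$. By \eqref{eq:sbp},
\[
N^{-2}L_Ng=\eta_p-\eta_{p+1}+\frac{\beta-\eta_p}{N-p}.
\]
The function $F=N^{-2}(f+w_pg)$ thus satisfies
\begin{equation}
\label{eq:key}
L_NF=\eta_p-\alpha+w_p\,\frac{\beta-\eta_p}{N-p},
\qquad \|F\|_\infty=O(1/N).
\end{equation}
Dynkin's formula
$\E_\eta\int_0^t(L_NF)(\eta(s))\,ds=\E_\eta F(\eta(t))-F(\eta)$ now gives
\[
\varepsilon_N(t)\leq2\|F\|_\infty+\frac{|w_p|\,t}{N-p}\longrightarrow0.
\]
It remains to construct $f$.

\begin{lemma}
\label{lem:poisson}
Under \eqref{A1}, $\cA$ has a unique invariant probability measure $\mu$,
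and there are $w_1,\dots,w_p\in\R$ such that
$\cA\sum_jw_j\eta_j=\eta_p-\E_\mu(\eta_p)$.
\end{lemma}

\begin{proof}
We first find a configuration $\eta^*\in\{0,1\}^p$ that is accessible from
all the others. The exchanges connect any two configurations with the same
number of particles. If $r_j>0$ and $\alpha_j>0$, any hole can be moved to
$j$ and filled, and we take $\eta^*$ full. If $r_j>0$ and $\alpha_j=0$, we
likewise take $\eta^*$ empty. If $a_{j,k}>0$, the empty configuration can
gain a particle, and a configuration with at least two particles can lose
one after two of them are moved to $j$ and $k$. We then take
$\eta^*=(1,0,\dots,0)$.

If $\cA h=0$, the set where $h$ is maximal is closed under the transitions
of the chain, and so contains $\eta^*$. The same goes for the set where $h$
is minimal. Hence the kernel of $\cA$ consists of the constants. The
transposed matrix also has a one-dimensional kernel, so that $\mu$ is
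unique.

Next, observe that
\[
L_l\eta_j=r_j(\alpha_j-\eta_j)+\sum_{k\neq j}
\big\{c_{j,k}(\eta_k-\eta_j)+a_{j,k}(1-\eta_j-\eta_k)\big\},
\]
and that exchanges preserve affine functions. Thus $\cA$ maps the
$(p+1)$-dimensional space of affine functions into the $p$-dimensional
subspace of those with $\mu$-mean zero. As its kernel has dimension one,
this map is onto. In particular, $\eta_p-\E_\mu(\eta_p)$ is the image of an
affine function, whose constant term may be dropped.
\end{proof}

\subsection{Proof of Proposition \ref{prop:mean} for the second model}
\label{sec:second}

For $p=1$, the second model is the first one with $r_1=A+B$ and
$\alpha_1=A/(A+B)$. We therefore assume $p\geq2$.

Let $\mu_\ell$ be a stationary measure for $L_\ell$. Choose a sequence
$\ell_N\to\infty$ along which $\E_{\mu_{\ell_N}}(\eta_p)$ converges, and
call the limit $\widetilde\alpha$. Fix $t>0$. Let $\eta(\cdot)$ have
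generator $L_N$ and start from a configuration that attains the maximum in
$\varepsilon_N(t)$. Let $\zeta(\cdot)$ have generator
$(N/\ell_N)^2L_{\ell_N}$ and start from $\mu_{\ell_N}$.

We couple the two processes as follows. Exchanges across a bond common to
both are simultaneous. When $\eta_1=\zeta_1$, the two first sites flip
together at rate $N^2\min\{c(\eta),c(\zeta)\}$, and the one with the larger
rate flips alone at rate $N^2|c(\eta)-c(\zeta)|$. All other transitions
occur separately. Extend both configurations by zeros to $\{1,2,\dots\}$,
and write $\delta_k=|\eta_k-\zeta_k|$. Let $m_N$ be the time average over
$s\in[0,t]$ of the law of $(\eta(s),\zeta(s))$. Since $\zeta(\cdot)$ is
stationary,
\[
\varepsilon_N(t)\leq t\,m_N(\delta_p)
+t\,\big|\E_{\mu_{\ell_N}}(\eta_p)-\widetilde\alpha\big|.
\]
By compactness, it suffices to show that $m(\delta_p)=0$ for every weak
limit point $m$ of $(m_N)$.

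Let $F$ depend on finitely many coordinates of $(\eta,\zeta)$. For large
$N$, the generator of the pair maps $F$ to $N^2\cG F$, where $\cG$ consists
of the simultaneous exchanges and of the flips at site $1$. The function
$\cG F$ does not depend on $N$, and involves finitely many coordinates.
Dynkin's formula gives $|m_N(\cG F)|\leq2\|F\|_\infty/(tN^2)$, whence
\begin{equation}
\label{eq:stat}
m(\cG F)=0.
\end{equation}
We apply this to three choices of $F$.

First, $\cG\delta_k=(\Delta\delta)_k$ for $k\geq2$. The sequence
$(m(\delta_k))_{k\geq1}$ is therefore affine. Being bounded, it is equal to
a constant $d$.

Second,
\[
\cG\delta_1=\delta_2-\delta_1-\delta_1\{c(\eta)+c(\zeta)\}
+(1-\delta_1)\,|c(\eta)-c(\zeta)|.
\]
If $\delta_1=1$, then $c(\eta)+c(\zeta)\geq A+B$. If $\delta_1=0$, then
$c(\eta)-c(\zeta)$ is a difference of two values of $\lambda\geq0$. By
\eqref{A2} its modulus is at most $(A+B)/(p-1)$, and it vanishes when
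$\delta_2=\dots=\delta_p=0$. Hence \eqref{eq:stat} gives
\[
0\leq-(A+B)d+\frac{A+B}{p-1}\sum_{j=2}^p m\big((1-\delta_1)\delta_j\big)
=-\frac{A+B}{p-1}\sum_{j=2}^p m(\delta_1\delta_j).
\]
In particular, $m(\delta_1\delta_2)=0$.

Third, let $x\neq y$, and let $\{x',y'\}$ be obtained from $\{x,y\}$ by
moving one point to a neighboring site outside $\{x,y\}$. The function
$\delta_x\delta_y$ is affected by at most four exchanges, and by flips of
total rate at most $2\max c$. Each of these transitions leaves it
nonnegative, and one of the exchanges turns it into
$\delta_{x'}\delta_{y'}$. Thus
\[
\cG(\delta_x\delta_y)\geq
\delta_{x'}\delta_{y'}-(4+2\max c)\,\delta_x\delta_y.
\]
By \eqref{eq:stat}, $m(\delta_x\delta_y)=0$ implies
$m(\delta_{x'}\delta_{y'})=0$. Every pair of sites can be reached from
$\{1,2\}$ by such moves, so that $\sum_k\delta_k\leq1$ holds $m$-almost
surely. Since each $\delta_k$ has mean $d$, we conclude that $d=0$. \qed

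\section{Proof of Theorems \ref{thm1} and \ref{thm2}}
\label{sec:hydro}

For $G=S_n$, the limit \eqref{eq:limit} follows from \eqref{eq:init},
\eqref{eq:fourier} and Lemma \ref{lem:mode} below. By linearity, it holds
for every finite linear combination $P$ of the $S_n$. Now let $G$ be
continuous. Since $\eta_k$ and $\bar\rho$ take values in $[0,1]$,
\[
\limsup_{N\to\infty}\E_{\nu_N}
\big|\ip{G}{\eta(t)}_N-\ip{G}{\bar\rho(t,\cdot)}\big|
\leq2\int_0^1|G(u)-P(u)|\,du.
\]
The functions $P$ are dense in $L^2(0,1)$, hence in $L^1(0,1)$, so the
right-hand side can be made arbitrarily small. Both theorems are thus
reduced to the following lemma.

\begin{lemma}
\label{lem:mode}
For any probability measures $\nu_N$ on $\Omega_N$, any $n\geq1$ and any
$t\geq0$,
\[
\lim_{N\to\infty}\E_{\nu_N}\Big|\ip{S_n}{\eta(t)}_N-b_n
-e^{-n^2\pi^2t}\big(\ip{S_n}{\eta(0)}_N-b_n\big)\Big|=0.
\]
\end{lemma}

\begin{proof}
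Set $\omega=n\pi$, $\theta=\omega/(N-p)$ and $H_k=\sin(\theta(k-p))$, and
define
\[
Y(\eta)=\frac1N\sum_{k=p+1}^{N-1}H_k\eta_k-b_n.
\]
The error terms below are uniform in $\eta$. For $p\leq k\leq N$ we have
$|H_k-S_n(k/N)|\leq\omega p/N$, so that
$Y(\eta)=\ip{S_n}{\eta}_N-b_n+O(1/N)$. Writing $Y_t=Y(\eta(t))$, we must
therefore show that $\E_{\nu_N}|Y_t-e^{-\omega^2t}Y_0|\to0$.

The sequence $H$ satisfies $\Delta H=-2(1-\cos\theta)H$, and
\[
H_p=H_N=0,\qquad H_{p+1}=\sin\theta,\qquad H_{N-1}=-(-1)^n\sin\theta.
\]
By \eqref{eq:sbp} and the definition of $b_n$,
\begin{align*}
L_NY&=-2N^2(1-\cos\theta)(Y+b_n)+N\sin\theta\,\{\eta_p-(-1)^n\beta\}\\
&=-\omega^2Y+\omega(\eta_p-\alpha)+O(1/N).
\end{align*}
In terms of the martingale $M_t=Y_t-Y_0-\int_0^t(L_NY)(\eta(s))\,ds$, this
reads
\begin{equation}
\label{eq:ode}
Y_t=Y_0-\omega^2\int_0^tY_s\,ds+R_t,
\end{equation}
where
\[
R_t=M_t+\omega\int_0^t\{\eta_p(s)-\alpha\}\,ds+O(t/N).
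\]

The flips in the window do not change $Y$. It is changed only by the
exchanges $\sigma^{k,k+1}$ with $p\leq k\leq N-2$, and by the flip at
$N-1$. Each of these $N-p$ transitions has rate at most $N^2$. Each changes
$Y$ by at most $\theta/N$, because $|H_{k+1}-H_k|\leq\theta$ and
$H_p=H_N=0$. Therefore
\[
\E_{\nu_N}(M_t^2)\leq(N-p)\,\theta^2t=\frac{\omega^2t}{N-p}.
\]
Together with Corollary \ref{cor:replace}, this shows that
$\E_{\nu_N}|R_s|\to0$ for every $s$. Moreover, $\E_{\nu_N}|R_s|$ is bounded
uniformly in $N$ and $s\in[0,t]$. Solving the linear equation
\eqref{eq:ode}, we obtain
\[
Y_t-e^{-\omega^2t}Y_0
=R_t-\omega^2\int_0^te^{-\omega^2(t-s)}R_s\,ds,
\]
and the lemma follows by dominated convergence.
\end{proof}

\begin{remark}[Stationary state]
Let $\mu_N$ be stationary for $L_N$. Lemma \ref{lem:mode} with
$\nu_N=\mu_N$ gives
\[
\limsup_{N\to\infty}\E_{\mu_N}\big|\ip{S_n}{\eta}_N-b_n\big|
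\leq2e^{-n^2\pi^2t}
\]
for every $t$. Letting $t\to\infty$ and approximating $G$ as above, we find
that $\E_{\mu_N}|\ip{G}{\eta}_N-\ip{G}{\rho^*}|\to0$ for every continuous
$G$. This is the hydrostatic limit of \cite[Theorems 2.1 and 2.4]{ELX}. It
includes the case $\sum_jr_j=0<\sum_{j\neq k}a_{j,k}$, conjectured in
\cite[Remark 2.2]{ELX}, and the case of equality in \eqref{A2}. It also
shows that $\widetilde\alpha$ is the boundary density of
\cite[Theorem 2.4]{ELX}.
\end{remark}

\end{document}
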